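\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,enumitem}
\numberwithin{equation}{section}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\DD}{D_{T}(\Phi'_{\beta})}
\newcommand{\Pt}{\widetilde{\Phi_{\theta}}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}

\begin{document}

\title{Tightness on the Skorokhod Space on the Dual of a Nuclear Space:
A Counterexample and a Short Proof of the Corrected Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be a nuclear space with strong dual $\Phi'_\beta$. A theorem of
Fonseca-Mora asserts that a family of probability measures on the Skorokhod
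space $\DD$ is uniformly tight if its one-dimensional projections are uniformly
tight and its Fourier transforms at fixed times are equicontinuous. We show that
this is false as stated, even when $\Phi$ is metrizable and ultrabornological.
If fixed times are replaced by finitely valued stopping times, the full
conclusion of the theorem holds for every nuclear space, and the hypotheses
become necessary for it. The proof is short: it consists of a
finite-dimensional Gaussian estimate and an inequality for the modulus of
continuity. We then recover the original statement for ultrabarrelled nuclear
spaces, which include the usual spaces of test functions and distributions, and
for processes with independent increments on any nuclear space.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a nuclear space and let $\DD$ be the space of c\`adl\`ag paths
$[0,T]\to\Phi'_\beta$ with the $J_1$ topology. For Fr\'echet $\Phi$, Mitoma
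\cite{Mi} proved that tightness on $\DD$ can be checked one test function at a
time; see also \cite{KX,Wa}. Fouque \cite{Fo} treated countable inductive limits
and strong duals of nuclear Fr\'echet spaces. Jakubowski \cite{Ja} gave a
criterion for completely regular state spaces with metrizable compact sets,
under a compact containment condition.

The main theorem of Fonseca-Mora \cite[Theorem 5.2]{FM} concerns an arbitrary
nuclear space. It involves the following properties of a family
$(\mu_\alpha:\alpha\in A)$ of probability measures on $\DD$ (the notation is
recalled in Sect.~\ref{sPre}).
\begin{itemize}
\item[(F)] The Fourier transforms
$(\widehat\mu_{\alpha,t}:\alpha\in A,\ t\in[0,T])$ are equicontinuous at zero.
\item[(P)] For each $\phi\in\Phi$, the family
$(\mu_\alpha\circ\Pi_\phi^{-1}:\alpha\in A)$ is uniformly tight on $D_T(\R)$.
\item[(T)] For some weaker countably Hilbertian topology $\theta$ on $\Phi$, the
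family is uniformly tight on $D_T((\Pt)'_\beta)$, and hence on $\DD$.
\end{itemize}
The theorem asserts that (F) and (P) imply (T), and conversely that, for
barrelled $\Phi$, uniform tightness on $\DD$ implies (F) and (P).

Our objective is a simple proof of this criterion. It cannot be proved at its
stated strength, because \emph{the first assertion is false}. In
Theorem~\ref{tCounter} we construct finitely supported measures that satisfy (F)
and (P) and are not uniformly tight on $\DD$. The space $\Phi$ there is
metrizable and ultrabornological, so \cite[Theorem 5.5]{FM} fails as well. The
obstruction is that a short excursion at a random time is almost invisible at
every fixed time. We know of no earlier correction.

We therefore prove the following in its place. Let (F$^*$) be condition (F) with
$t$ ranging over finitely valued stopping times. For every nuclear space and
every family of Radon measures, (T) holds \emph{if and only if} (F$^*$) and (P)
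hold (Theorem~\ref{tMain}). Thus the corrected criterion covers every such
family for which the conclusion of \cite[Theorem 5.2]{FM} is true. The converse
assertion for barrelled spaces is correct, and we prove it too. Next, the
original hypotheses (F) and (P) do suffice if $\Phi$ is ultrabarrelled, or if
the increments are independent (Theorem~\ref{tFixed}). The first case contains
the theorems of Mitoma and Fouque. Uniform tightness is defined in \cite{FM} for
Radon measures; other measures are reduced to these in
Proposition~\ref{pRadon}.

The proof of sufficiency has two ingredients. Proposition~\ref{pGauss} confines
the paths to a dual ball, and Proposition~\ref{pCompact} produces a compact set
of such paths. Both are reduced to finitely many test functions and proved in
full. We need no regularization theorem, cylindrical random variables or Souslin
spaces, and we do not invoke the theorems of Minlos or Jakubowski. The topology
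$\theta$ is only read off at the end.

Several of the ideas are old. The general plan, including the use of category
and the condition (M) below on the running supremum, comes from Mitoma
\cite{Mi}; the pseudo-seminorm $V$ of Sect.~\ref{ssFixed} is a variant of those
in \cite{Mi,FM}. Gaussian averaging is the classical route to Minlos' theorem
\cite{Ko}. We replace its Fourier computation by a bound on the Gaussian
density, and we apply it to finite sets only, so that seminorms with kernels and
non-separable spaces need no separate treatment. Testing with sums of functions
to synchronize jumps is the device of \cite{Ja}, and a reduction of the modulus
to finitely many test functions appears for the $M_1$ topology in \cite{Le}.
Supports of density zero are a known source of barrelled spaces; see \cite{Dr}.

Sect.~\ref{sPre} fixes notation, and Sect.~\ref{sCompact} constructs compact
sets. Sect.~\ref{sTight} contains the counterexample and the tightness theorems.
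In Sect.~\ref{sRem} we list spaces for which the original statement holds, and
we locate the gaps in its proof. Results of \cite{FM} are numbered as in the
arXiv version.

\section{Preliminaries}\label{sPre}

\subsection{Nuclear Spaces and Their Strong Duals}

All vector spaces are real; see \cite{Sc} for background. We write $f[\phi]$ for
the pairing of $f\in\Phi'$ with $\phi\in\Phi$. The strong topology $\beta$ is
generated by the seminorms $\rho_B(f)=\sup_{\phi\in B}|f[\phi]|$, with
$B\subseteq\Phi$ bounded. A space is \emph{barrelled} if all its lower
semicontinuous seminorms are continuous.

For a continuous Hilbertian seminorm $p$, let $B_p=\{\phi:p(\phi)\le1\}$, let
$\Phi_p$ be the associated Hilbert space, and put
$p'(f)=\sup_{\phi\in B_p}|f[\phi]|\in[0,\infty]$. Then
$\Phi'_p=\{f:p'(f)<\infty\}$. Write $p\prec q$ if $p\le q$ and the canonical map
$i_{p,q}:\Phi_q\to\Phi_p$ is Hilbert--Schmidt. In that case $B_q$ is totally
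bounded for $p$, the space $\Phi_p$ is separable, and
$\sum_kp(e_k)^2\le\|i_{p,q}\|_{HS}^2$ for every $q$-orthonormal system $(e_k)$.
The space $\Phi$ is \emph{nuclear} if the balls $B_p$ form a base of
neighborhoods of zero and every $p$ admits a $q$ with $p\prec q$.

An increasing sequence $(p_n)$ of continuous Hilbertian seminorms generates a
\emph{weaker countably Hilbertian topology} $\theta$. The Hausdorff completion
$\Pt$ of $(\Phi,\theta)$ is a Fr\'echet space. The adjoints of the maps
$\Phi\to\Pt\to\Phi_{p_n}$ are continuous injections
\begin{equation}\label{eIncl}
\Phi'_{p_n}\longrightarrow(\Pt)'_\beta\longrightarrow\Phi'_\beta .
\end{equation}

\begin{assu}
Throughout, $\Phi$ is a nuclear space and $T>0$ is fixed.
\end{assu}

\subsection{The Skorokhod Space}

For a locally convex space $E$, the topology of $D_T(E)$ is generated by the
pseudometrics
\[
d_\rho(x,y)=\inf_\lambda\Big\{\sup_t\rho\big(x(t)-y(\lambda(t))\big)
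+\sup_{s<t}\Big|\log\frac{\lambda(t)-\lambda(s)}{t-s}\Big|\Big\},
\]
where $\rho$ is a continuous seminorm on $E$ and $\lambda$ ranges over the
increasing homeomorphisms of $[0,T]$. The function
$x\mapsto\sup_t\rho(x(t))=d_\rho(x,0)$ is continuous. A continuous linear map of
state spaces induces a continuous map of Skorokhod spaces. This applies to
\eqref{eIncl} and to the projections $\Pi_\phi:x\mapsto x[\phi]$ into $D_T(\R)$.
For a real path $y$ we write $\|y\|=\sup_t|y(t)|$.

Let $E$ be a separable Banach space and $0<\delta<T$. Call a partition
$0=t_0<\dots<t_k=T$ \emph{$\delta$-sparse} if all its cells $[t_{i-1},t_i)$ are
longer than $\delta$. Let $w'_x(\delta)$ be the infimum, over such partitions,
of the largest oscillation of $x$ on a cell. We use the following classical
facts (\cite[Sect.~12]{Bi} for $E=\R$, and \cite[Sect.~2.4]{KX}). The space
$D_T(E)$ is Polish, and evaluations generate its Borel sets. By the
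\emph{Arzel\`a--Ascoli theorem}, $\Gamma\subseteq D_T(E)$ is relatively compact
if and only if its paths take their values in one compact subset of $E$ and
$\lim_{\delta\to0}\sup_{x\in\Gamma}w'_x(\delta)=0$.

Let $\mathcal C_t$ be the $\sigma$-algebra on $\DD$ generated by the maps
$x\mapsto x(s)[\phi]$ with $s\le t$ and $\phi\in\Phi$, and put
$\mathcal C=\mathcal C_T$. A \emph{simple stopping time} is a map
$\tau:\DD\to[0,T]$ with finitely many values such that
$\{\tau\le t\}\in\mathcal C_t$ for all $t$. The Fourier transform of a
probability measure $\mu$ at $\tau$ is
\[
\widehat\mu_\tau(\phi)=\int e^{ix(\tau(x))[\phi]}\,\mu(dx).
\]
Constant $\tau=t$ gives $\widehat\mu_t$. A Borel probability measure is
\emph{Radon} if it is inner regular with respect to compact sets. A family is
\emph{uniformly tight} on a space if, for each $\epsilon>0$, some compact subset
of that space has measure at least $1-\epsilon$ under all its members.

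\section{Compact Sets in the Skorokhod Topology}\label{sCompact}

We begin in finite dimensions. Give $\R^m$ the maximum norm and write
$\Delta y(t)=y(t)-y(t-)$.

\begin{lemm}\label{lMod}
Let $y=(y_1,\dots,y_m)\in D_T(\R^m)$. If $w'_u(\delta)<\eta$ for each of the
functions $u=y_i$ and $u=y_i+y_j$, then $w'_y(\delta/2)\le4\eta$.
\end{lemm}

\begin{proof}
For each such $u$ fix a $\delta$-sparse partition $P(u)$ on whose cells $u$
oscillates by less than $\eta$. Every $t$ with $|\Delta u(t)|>\eta$ belongs to
$P(u)$. Let $J=\{t\in(0,T):|\Delta y(t)|>2\eta\}$.

We claim that $J\cup\{0,T\}$ is $\delta$-sparse. A point of $J$ lies in some
$P(y_i)$, so it is farther than $\delta$ from $0$ and $T$. Suppose that
$s,t\in J$ and $0<t-s\le\delta$, with $|\Delta y_i(s)|>2\eta$ and
$|\Delta y_j(t)|>2\eta$. Since no $P(u)$ contains both points,
$|\Delta y_i(t)|\le\eta$ and $|\Delta y_j(s)|\le\eta$. But then $y_i+y_j$ jumps
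by more than $\eta$ at both $s$ and $t$, which is impossible for the same
reason.

Cut each cell of $J\cup\{0,T\}$ into equal pieces with lengths in
$(\delta/2,\delta]$. The interior of a piece contains at most one point of
$P(y_i)$, and there $y_i$ jumps by at most $2\eta$. So $y_i$ oscillates by at
most $\eta+2\eta+\eta$ on the piece.
\end{proof}

\begin{prop}\label{pCompact}
Let $q\prec r$ and $K=\{f\in\Phi':q'(f)\le1\}$.
\begin{enumerate}
\item Every $x:[0,T]\to K$ such that all $x[\phi]$ are c\`adl\`ag belongs to
$D_T(\Phi'_r)$.
\item There is a sequence $(\psi_k)$ in $\Phi$ such that, for any compact sets
$C_k\subseteq D_T(\R)$, the set
\[
\Gamma=\{x\in\DD:\ x(t)\in K\text{ for all }t,\quad
x[\psi_k]\in C_k\text{ for all }k\}
\]
is a compact subset of $D_T(\Phi'_r)$.
\end{enumerate}
\end{prop}

\begin{proof}
As $B_r$ is totally bounded for $q$, there is a sequence $(\phi_j)$ in $B_r$
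such that, for each $\eta>0$, some initial segment $\phi_1,\dots,\phi_m$ is an
$\eta$-net of $B_r$ for $q$. Then
\begin{equation}\label{eNet}
r'(f-g)\le\max_{j\le m}|(f-g)[\phi_j]|+2\eta,\qquad f,g\in K .
\end{equation}
Hence the weak$^*$ topology and the norm $r'$ agree on $K$. By Alaoglu's
theorem $K$ is compact in $\Phi'_r$, and (1) follows.

Let $(\psi_k)$ enumerate all $\phi_i$ and $\phi_i+\phi_j$. The set $\Gamma$ lies
in $D_T(\Phi'_r)$ by (1). It is closed there, being defined by the conditions
$\|x[\phi]\|\le1$ for $\phi\in B_q$ and $x[\psi_k]\in C_k$. Fix $\eta$ and the
corresponding $m$. Since the $C_k$ are compact, for all small $\delta$
Lemma~\ref{lMod} applies to $(x[\phi_1],\dots,x[\phi_m])$ for every
$x\in\Gamma$. With \eqref{eNet} this gives
$\sup_{x\in\Gamma}w'_x(\delta/2)\le6\eta$ in the norm $r'$. The
Arzel\`a--Ascoli theorem now shows that $\Gamma$ is compact.
\end{proof}

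\section{Tightness of Probability Measures on the Skorokhod Space}\label{sTight}

\subsection{Failure of the Criterion at Fixed Times}

\begin{theo}\label{tCounter}
There are a separable, metrizable, ultrabornological (hence barrelled) nuclear
space $\Phi$ and finitely supported probability measures $(\mu_n:n\in\N)$ on
$\DD$ that satisfy {\rm(F)} and {\rm(P)} but are not uniformly tight on $\DD$.
\end{theo}

\begin{proof}
\emph{The space.} Give the topology of coordinatewise convergence to
\[
\Phi=\Big\{\phi\in\R^\N:\ \lim_{n\to\infty}\tfrac1n\,
\#\{j\le n:\phi_j\ne0\}=0\Big\}.
\]
This topology is generated by the seminorms
$p_m(\phi)=(\sum_{j\le m}\phi_j^2)^{1/2}$, and $\Phi_{p_m}=\R^m$. So $\Phi$ is
separable, metrizable and nuclear. Let $e_j\in\Phi$ be the unit vectors, and
define $f_j\in\Phi'$ by $f_j[\phi]=\phi_j$.

The space $\Phi$ is the union of the Fr\'echet spaces $\R^S$, where
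$S\subseteq\N$ has density zero. Let $p$ be a seminorm on $\Phi$ that is
continuous on each $\R^S$. The set $\{j:p(e_j)>0\}$ is finite: otherwise it
contains an infinite $S$ of density zero, and $e_j/p(e_j)\to0$ in $\R^S$ as
$j\to\infty$ in $S$. Each $\phi\in\R^S$ is the sum in $\R^S$ of the series
$\sum_j\phi_je_j$, so $p(\phi)\le\sum_j|\phi_j|p(e_j)$, and $p$ is continuous on
$\Phi$. Thus $\Phi$ is an inductive limit of Fr\'echet spaces, and is
ultrabornological.

\emph{The measures.} For $1\le j\le n$ put
\[
I_{n,j}=\Big[\frac{(j-1)T}{n},\frac{jT}{n}\Big),\qquad
x_{n,j}(t)=\mathbf 1_{I_{n,j}}(t)\,f_j,\qquad
\mu_n=\frac1n\sum_{j=1}^n\delta_{x_{n,j}} .
\]

\emph{Condition {\rm(F)}.} We have $\widehat\mu_{n,T}=1$, and
$1-\widehat\mu_{n,t}(\phi)=(1-e^{i\phi_j})/n$ for $t\in I_{n,j}$. Considering
separately $j\le m$ and $m<j\le n$, we get
\[
|1-\widehat\mu_{n,t}(\phi)|\le\max\{p_m(\phi),\,2/m\}
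\qquad\text{for all }m,n,t,\phi .
\]

\emph{Condition {\rm(P)}.} For $\phi\in\Phi$,
\[
\mu_n(x[\phi]\ne0)=\tfrac1n\,\#\{j\le n:\phi_j\ne0\}\longrightarrow0 .
\]
So, given $\epsilon>0$, for large $N$ the finite set
$\{0\}\cup\{x_{n,j}[\phi]:j\le n\le N\}$ has mass at least $1-\epsilon$ under
every $\mu_n\circ\Pi_\phi^{-1}$.

\emph{Failure of tightness.} The set $B=\{je_j:j\in\N\}$ is bounded in $\Phi$.
The continuous function $x\mapsto\sup_t\rho_B(x(t))$ takes the value $j$ at
$x_{n,j}$. On a compact set $\Gamma\subseteq\DD$ it is bounded by some $M$.
Hence $\mu_n(\Gamma)\le M/n\to0$.
\end{proof}

\subsection{The Corrected Criterion}

Consider the following two strengthenings of (F).
\begin{itemize}
\item[(F$^*$)] The functions $\widehat\mu_{\alpha,\tau}$, with $\alpha\in A$ and
$\tau$ a simple stopping time, are equicontinuous at zero.
\item[(M)] For each $\epsilon>0$ there is a neighborhood $U$ of zero in $\Phi$
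such that $\mu_\alpha(\|x[\phi]\|>1)\le\epsilon$ for all $\alpha\in A$ and
$\phi\in U$.
\end{itemize}

\begin{theo}\label{tMain}
Let $\Phi$ be any nuclear space. For a family $(\mu_\alpha:\alpha\in A)$ of
Radon probability measures on $\DD$, the following are equivalent:
\begin{enumerate}
\item {\rm(F$^*$)} and {\rm(P)} hold;
\item {\rm(M)} and {\rm(P)} hold;
\item {\rm(T)} holds.
\end{enumerate}
If $\Phi$ is barrelled, they are also equivalent to uniform tightness on $\DD$,
which therefore implies {\rm(F)} and {\rm(P)}.
\end{theo}

The next two results hold for arbitrary probability measures on $\mathcal C$. We
use the truncation inequality \cite[Lemma 5.1]{Ka}: for a real random variable
$\xi$,
\begin{equation}\label{eTrunc}
\Prob(|\xi|\ge1)\le\frac12\int_{-2}^2(1-\Exp e^{is\xi})\,ds .
\end{equation}

\begin{lemm}\label{lStop}
Conditions {\rm(F$^*$)} and {\rm(M)} are equivalent.
\end{lemm}

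\begin{proof}
If $U$ is as in (M), then $|1-\widehat\mu_{\alpha,\tau}|\le3\epsilon$ on
$\epsilon U$. Conversely, let $U$ be a balanced neighborhood of zero such that
$|1-\widehat\mu_{\alpha,\tau}|\le\epsilon/2$ on $2U$ for all $\alpha,\tau$. Take
$\phi\in U$ and a finite set $I\subseteq[0,T]$ containing $T$. Let $\tau$ be the
first $t\in I$ with $|x(t)[\phi]|>1$, or $T$ if there is none. By
\eqref{eTrunc},
\[
\mu_\alpha\big(\max_{t\in I}|x(t)[\phi]|>1\big)
=\mu_\alpha\big(|x(\tau)[\phi]|>1\big)\le\epsilon .
\]
Let $I$ increase to a dense set and use right continuity.
\end{proof}

Nuclearity allows us to pass in (M) from one test function to any finite number.

\begin{prop}\label{pGauss}
Assume {\rm(M)}. For each $\epsilon>0$ there is a continuous Hilbertian seminorm
$q$ such that
\begin{equation}\label{eFinite}
\mu_\alpha\big(\max_{\phi\in F}\|x[\phi]\|>1\big)\le\epsilon
\qquad\text{for all }\alpha\in A\text{ and all finite }F\subseteq B_q .
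\end{equation}
\end{prop}

\begin{proof}
Choose a continuous Hilbertian $p$ such that
$\mu_\alpha(\|x[\phi]\|>1)\le\epsilon/4$ for all $\alpha$ and $\phi\in B_p$.
Choose $q\succ p$, and multiply it by a large constant so that
$\|i_{p,q}\|_{HS}^2\le\epsilon/4$.

Let $F\subseteq B_q$ be finite. There are $q$-orthonormal vectors
$e_1,\dots,e_m$ such that each $\phi\in F$ can be written as
$\sum_ka_ke_k+z_\phi$ with $\sum_ka_k^2\le1$ and $q(z_\phi)=0$. Let
$v_1,\dots,v_l$ list the $e_k$ and the $z_\phi$, and put $G=\sum_ig_iv_i$ with
independent standard normal $g_i$. Since $p(z_\phi)=0$,
\[
\Exp\,p(G)^2=\sum_kp(e_k)^2\le\epsilon/4 .
\]
For $f\in\Phi'$, the variable $f[G]$ is centered normal with variance
$\sigma^2=\sum_if[v_i]^2$, and $\max_{\phi\in F}|f[\phi]|\le\sqrt2\,\sigma$ by
Cauchy--Schwarz. If this maximum exceeds $3$, then $\sigma>2$, so
$\Prob(|f[G]|\le1)\le2/(\sigma\sqrt{2\pi})<1/2$. Taking $f=x(t)$ for a suitable
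$t$, we see that
\[
\max_{\phi\in F}\|x[\phi]\|>3\quad\Longrightarrow\quad
\Prob(\|x[G]\|>1)\ge\tfrac12 .
\]
The supremum defining $\|x[G]\|$ may be taken over countably many times, so
Fubini's theorem applies and gives
\[
\tfrac12\,\mu_\alpha\big(\max_{\phi\in F}\|x[\phi]\|>3\big)
\le\Exp\,\mu_\alpha(\|x[G]\|>1)
\le\frac\epsilon4+\Prob(p(G)>1)\le\frac\epsilon2 .
\]
Thus \eqref{eFinite} holds with $3q$ in place of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Lemma~\ref{lStop} gives (1)$\Leftrightarrow$(2).

(2)$\Rightarrow$(3). Fix $n$ and take $q$ from Proposition~\ref{pGauss} with
$\epsilon=1/n$. The sets in \eqref{eFinite} are open and increase with $F$.
Their union is $O=\{x:\sup_tq'(x(t))>1\}$, so each compact subset of $O$ lies in
one of them. As $\mu_\alpha$ is Radon, $\mu_\alpha(O)\le1/n$.

Choose $r_n\succ q$, with $r_n\ge r_{n-1}$ if $n>1$, and take $(\psi_k)$ from
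Proposition~\ref{pCompact}. By (P) there are compact sets $C_k$ with
$\mu_\alpha(x[\psi_k]\notin C_k)\le2^{-k}/n$ for all $\alpha$. The resulting
compact set $\Gamma_n\subseteq D_T(\Phi'_{r_n})$ satisfies
$\mu_\alpha(\Gamma_n)\ge1-2/n$ for all $\alpha$. If $\theta$ is generated by
$(r_n)$, then every $\Gamma_n$ is compact in $D_T((\Pt)'_\beta)$ and in $\DD$,
by \eqref{eIncl}. This is (T).

It remains to deduce (2) from uniform tightness on $D_T(\Psi'_\beta)$, where
$\Psi$ is $\Pt$, or is $\Phi$ itself when $\Phi$ is barrelled. In both cases
$\Psi$ is barrelled. Let $\Gamma\subseteq D_T(\Psi'_\beta)$ be compact with
$\mu_\alpha(\Gamma)\ge1-\epsilon$ for all $\alpha$. Each $\Pi_\psi(\Gamma)$,
$\psi\in\Psi$, is compact, which gives (P). Moreover
$\psi\mapsto\sup_{x\in\Gamma}\|x[\psi]\|$ is a finite lower semicontinuous
seminorm on $\Psi$, so it is continuous. The preimage in $\Phi$ of its unit ball
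serves as $U$ in (M).
\end{proof}

\subsection{When Fixed Times Suffice}\label{ssFixed}

A \emph{pseudo-seminorm} is a subadditive function $V:\Phi\to[0,\infty)$ such
that $V(\lambda\phi)\le V(\phi)$ for $|\lambda|\le1$ and $V(\phi/n)\to0$ for
each $\phi$. A space is \emph{ultrabarrelled} if all its lower semicontinuous
pseudo-seminorms are continuous (see \cite{Ro,AEK}). Such a space is barrelled.
Examples are given in Sect.~\ref{ssUltra}.

\begin{theo}\label{tFixed}
Let $(\mu_\alpha:\alpha\in A)$ be probability measures on $\DD$ that satisfy
{\rm(F)} and {\rm(P)}. Suppose that either
\begin{enumerate}
\item $\Phi$ is ultrabarrelled, or
\item under each $\mu_\alpha$, every process $x[\phi]$ has independent
increments, which are also independent of $x(0)[\phi]$.
\end{enumerate}
Then {\rm(M)} holds. Consequently, if the measures are Radon, {\rm(T)} holds.
For Radon measures in case {\rm(1)}, condition {\rm(F)} may be omitted.
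\end{theo}

\begin{proof}
(1) Put
\[
V(\phi)=\sup_\alpha\int1\wedge\|x[\phi]\|\,d\mu_\alpha
=\sup_{\alpha,I}\int1\wedge\max_{t\in I}|x(t)[\phi]|\,d\mu_\alpha ,
\]
where $I$ ranges over the finite subsets of $[0,T]$. Compact subsets of
$D_T(\R)$ are bounded for $\|\cdot\|$, so (P) gives $V(\phi/n)\to0$. Hence $V$
is a pseudo-seminorm. By \eqref{eTrunc} and the continuity of
$\widehat\mu_{\alpha,t}$ at zero, the linear map $\phi\mapsto x(t)[\phi]$ is
continuous in $\mu_\alpha$-probability. So each integral on the right is
continuous in $\phi$. Thus $V$ is lower semicontinuous, and therefore
continuous. Since $\mu_\alpha(\|x[\phi]\|>1)\le V(\phi)$, we obtain (M).

Of (F) we used only that each single $\widehat\mu_{\alpha,t}$ is continuous at
zero. For a Radon measure this follows from the last assertion of
Theorem~\ref{tMain}, applied to that measure alone.

(2) Etemadi's inequality \cite[Theorem 22.5]{Bi2} states that partial sums of
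independent variables satisfy
$\Prob(\max_k|S_k|\ge3)\le3\max_k\Prob(|S_k|\ge1)$. By right continuity,
\[
\mu_\alpha(\|x[\phi]\|>3)\le3\sup_t\mu_\alpha(|x(t)[\phi]|\ge1).
\]
By (F) and \eqref{eTrunc}, the right side tends to zero as $\phi\to0$, uniformly
in $\alpha$. This gives (M).
\end{proof}

\subsection{Measures Not Assumed to Be Radon}

Conditions (F), (F$^*$), (M) and (P) depend only on the restrictions of the
measures to $\mathcal C$. By the next result, the Radon hypothesis can be
dropped from the implications leading to (T) when $\Phi$ is separable. For
general $\Phi$ one obtains (T) for Radon measures with the same
finite-dimensional distributions. This is also the sense in which measures are
extended in the proof of \cite[Theorem 4.9]{FM}.

\begin{prop}\label{pRadon}
If a probability measure $\mu$ on $\mathcal C$ satisfies {\rm(M)}, it extends to
a Radon measure on $\DD$. If $\Phi$ is separable, every Borel probability
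measure that satisfies {\rm(M)} is Radon.
\end{prop}

\begin{proof}
Choose $q_1\prec q_2\prec\cdots$ so that $q_n$ satisfies \eqref{eFinite} with
$\epsilon=1/n$. Let $L\subseteq\Phi$ be a countable $\mathbb Q$-linear subspace
that is dense for every $q_n$. The sets
\[
Z_n=\{x:\|x[\phi]\|\le q_n(\phi)\text{ for all }\phi\in L\}\in\mathcal C
\]
increase, and $\mu(Z_n)\ge1-1/n$ by \eqref{eFinite} and rational scaling. For
$x\in Z_n$, extend $x(t)|_L$ by $q_n$-continuity to a functional $\tilde x(t)$.
It does not depend on $n$, and $q_n'(\tilde x(t))\le1$. Each $\tilde x[\phi]$ is
a uniform limit of paths $x[\psi]$ with $\psi\in L$, so
$\tilde x\in D_T(\Phi'_{q_{n+1}})$ by Proposition~\ref{pCompact}(1). The map
$x\mapsto\tilde x$ from $Z_n$ into this Polish space is measurable, because the
variables $\tilde x(t)[\phi]$ are. Finite Borel measures on Polish spaces are
Radon, so the law $\nu$ of $\tilde x$ is Radon on $\DD$.

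Given $\phi\in\Phi$, choose $\phi_k\in L$ with $q_k(\phi-\phi_k)\le1/k$. Then
$\|\tilde x[\phi]-x[\phi_k]\|\to0$ almost surely, while
$\mu(\|x[\phi]-x[\phi_k]\|>1/k)\le1/k$ by \eqref{eFinite}. Thus
$\tilde x[\phi]=x[\phi]$ almost surely, and $\nu=\mu$ on $\mathcal C$. If $\Phi$
is separable, take $L$ dense in $\Phi$. Then $\tilde x=x$ on $\bigcup_nZ_n$, so
a Borel measure $\mu$ equals $\nu$.
\end{proof}

\section{Remarks and Examples}\label{sRem}

\subsection{The Case of Ultrabarrelled Nuclear Spaces}\label{ssUltra}

The following facts are standard (see \cite{AEK}). We include the proofs so that
the classical cases of the criterion are fully covered.

\begin{prop}
Baire locally convex spaces are ultrabarrelled. The class of ultrabarrelled
locally convex spaces is closed under countable locally convex inductive limits,
quotients and countable products.
\end{prop}

\begin{proof}
Let $V$ be a lower semicontinuous pseudo-seminorm and $\epsilon>0$. It suffices
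to find a neighborhood of zero on which $V\le2\epsilon$.

The integer multiples of the closed set $W=\{V\le\epsilon\}$ cover the space. In
a Baire space $W$ therefore has an interior point, and $W-W$ will do.

For an inductive limit of maps $u_n:E_n\to\Phi$, choose absolutely convex
neighborhoods of zero $U_n\subseteq E_n$ with $V\circ u_n\le2^{-n}\epsilon$ on
$U_n$. Then $V\le\epsilon$ on the convex hull of $\bigcup_nu_n(U_n)$. A quotient
is the case of a single map.

For a product, there is an $N$ such that $V\le\epsilon$ on the vectors whose
first $N$ coordinates vanish. Otherwise choose such a vector $\psi_N$ with
$V(\psi_N)>\epsilon$ for every $N$. Then $a\mapsto V(\sum_Na_N\psi_N)$ is a
lower semicontinuous pseudo-seminorm on the Baire space $\R^\N$, so it is
continuous. This is absurd, as the unit vectors tend to zero. Since $V$ is
continuous on each of the first $N$ factors, subadditivity finishes the proof.
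\end{proof}

\textbf{Examples.} Theorem~\ref{tFixed}(1) thus applies to nuclear Fr\'echet
spaces, to their countable inductive limits such as $\mathscr D(U)$, and to
their strong duals, which are countable inductive limits of Banach spaces. It
applies to the Baire space $\R^S$ for any set $S$. It also applies to
$\mathscr D'(U)$, which a partition of unity exhibits as a quotient of
$\mathscr E'(U)^\N$.

\subsection{The Case of General Nuclear Spaces}

\textbf{The gaps in the original proof.} The proof of \cite[Theorem 5.2]{FM}
applies Proposition 5.4 of that paper to the completion $\Pt$. This requires (P)
for all elements of $\Pt$, whereas (P) is assumed only on $\Phi$. In
Theorem~\ref{tCounter} the completion is $\R^\N$. The element $(1,1,\dots)$
projects the paths to the indicators $\mathbf 1_{I_{n,j}}$, whose laws are not
uniformly tight.

Separately, \cite[Proposition 5.7]{FM} asserts that sequentially lower
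semicontinuous pseudo-seminorms on ultrabornological spaces are continuous. On
the space of Theorem~\ref{tCounter},
\[
V(\phi)=\sup_n\frac1n\sum_{j\le n}1\wedge|\phi_j|
\]
is a lower semicontinuous pseudo-seminorm. It is at least $1/2$ along the null
sequence $e_{m+1}+\dots+e_{2m}$, so it is not continuous.

\textbf{Continuous paths.} In Theorem~\ref{tCounter} we may replace
$\mathbf 1_{I_{n,j}}$ by a tent function of height one on $I_{n,j}$, with no
change in the estimates. Hence the analogous criterion for continuous paths,
\cite[Theorem 1.1]{FM2}, also fails as stated.

\textbf{Hilbert spaces.} Let $\Phi$ be $\ell^2$ with its weak topology. This
space is nuclear and quasi-complete, and $\Phi'_\beta=\ell^2$. Let $\mu_n$ be
uniform on the paths $\mathbf 1_{I_{n,j}}e_n$, $j\le n$. Then
$|1-\widehat\mu_{n,t}(\phi)|\le\min(2,|\phi_n|)/n$, which gives (F). Also
$\|x[\phi]\|=|\phi_n|\to0$ on the support of $\mu_n$, which gives (P). The
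family is not uniformly tight, since a compact subset of $\ell^2$ contains only
finitely many $e_n$. So quasi-completeness does not rescue the original
statement. The Sazonov topology is finer than the weak one, so the same paths,
extended by zero, also contradict \cite[Theorem 8.6]{FM}.

\begin{thebibliography}{99}

\bibitem{AEK} N. Adasch, B. Ernst and D. Keim, \emph{Topological Vector Spaces:
The Theory Without Convexity Conditions}, Lecture Notes in Math. 639, Springer,
1978.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd
ed., Wiley, 1999.

\bibitem{Bi2} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley,
1995.

\bibitem{Dr} L. Drewnowski, Barrelled spaces with Boolean rings of projections,
\emph{Collect. Math.} 48 (1997), 467--478.

\bibitem{FM} C. A. Fonseca-Mora, Tightness and weak convergence of probabilities
on the Skorokhod space on the dual of a nuclear space and applications,
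arXiv:1806.10231.

\bibitem{FM2} C. A. Fonseca-Mora, Tightness and weak convergence in the topology
of local uniform convergence for stochastic processes in the dual of a nuclear
space, arXiv:2312.04612.

\bibitem{Fo} J.-P. Fouque, La convergence en loi pour les processus \`a valeurs
dans un espace nucl\'eaire, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20
(1984), 225--245.

\bibitem{Ja} A. Jakubowski, On the Skorokhod topology, \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} 22 (1986), 263--285.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{KX} G. Kallianpur and J. Xiong, \emph{Stochastic Differential Equations
in Infinite Dimensional Spaces}, IMS Lecture Notes--Monograph Series 26, 1995.

\bibitem{Ko} A. N. Kolmogorov, A note on the papers of R. A. Minlos and
V. Sazonov, \emph{Theory Probab. Appl.} 4 (1959), 221--223.

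\bibitem{Le} S. Ledger, Skorokhod's M1 topology for distribution-valued
processes, \emph{Electron. Commun. Probab.} 21 (2016), paper no. 34.

\bibitem{Mi} I. Mitoma, Tightness of probabilities on $C([0,1];\mathscr S')$ and
$D([0,1];\mathscr S')$, \emph{Ann. Probab.} 11 (1983), 989--999.

\bibitem{Ro} W. Robertson, Completions of topological vector spaces,
\emph{Proc. London Math. Soc.} (3) 8 (1958), 242--257.

\bibitem{Sc} H. H. Schaefer, \emph{Topological Vector Spaces}, 2nd ed.,
Springer, 1999.

\bibitem{Wa} J. B. Walsh, An introduction to stochastic partial differential
equations, in Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
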